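\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\T}{\mathbf T}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invertible harmonic mappings onto Lipschitz domains]
{Invertible harmonic mappings onto Lipschitz domains:
an almost everywhere criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C55, Secondary 31A05, 30C62}

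\begin{abstract}
Let $F$ be any weak homeomorphism of the unit circle onto the boundary
of a Lipschitz Jordan domain $D$. We prove that the Poisson extension
of $F$ is a diffeomorphism of the disk onto $D$ if and only if its
inner normal derivative lies almost everywhere in the tangent cone of
$\overline D$. This extends theorems of Alessandrini--Nesi and of
Kalaj. The criterion fails for H\"older domains of every exponent less
than one. We also give a pointwise criterion for arbitrary Jordan
domains, and characterize quasiconformal harmonic mappings onto
Lipschitz domains. A conjecture of Kalaj is shown to be false as
stated, and true for Lipschitz domains when $F'\neq0$ almost
everywhere.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A continuous mapping $F$ of the unit circle $\T$ onto a Jordan curve
$\gamma$ has a unique harmonic extension $w=P[F]$ to the unit disk
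$\U$. A basic problem in the theory of planar harmonic mappings (see
\cite{dure}) is to decide when $w$ is a diffeomorphism of $\U$ onto
the domain $D$ bounded by $\gamma$. By the Rad\'o--Kneser--Choquet
theorem \cite{knes,cho}, this is so for every homeomorphism $F$ when
$D$ is convex. Kneser observed that convexity may be replaced by the
assumption $w(\U)\subset D$, and Choquet showed that every non-convex
$D$ admits a homeomorphism $F$ for which $w$ is not injective. For
such domains one therefore looks for a condition at the boundary. For
smooth data it was found by Alessandrini and Nesi, in terms of the
Jacobian $J_w$.

\begin{proposition}[\cite{ale}]\label{AN}
Let $F:\T\to\gamma$ be an orientation preserving $C^1$ diffeomorphism
such that $w=P[F]\in C^1(\overline\U)$. Then $w$ is a diffeomorphism
of $\overline\U$ onto $\overline D$ if and only if $J_w>0$ at every
point of $\T$.
\end{proposition}

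Kalaj extended the sufficiency part to weak homeomorphisms, that is,
to continuous monotone mappings of degree one
(Definition~\ref{weak}). If $\gamma$ is rectifiable, then $w_r$ and
$J_w$ have radial limits $w_r(e^{it})$ and $J_w(e^{it})$ almost
everywhere. We write $F(t)$ for $F(e^{it})$, and
$\langle a,b\rangle=\re(a\bar b)$. If $\gamma$ is a $C^1$ curve with
outer unit normal $\nu$, we put
\[
T_w(e^{it})=\langle w_r(e^{it}),\nu(F(t))\rangle,
\qquad\text{so that}\quad J_w=|F'|\,T_w\ \text{ a.e. on }\T .
\]

\begin{proposition}[\cite{studia,dini}]\label{Ka}
Let $F$ be a Lipschitz weak homeomorphism onto a Dini smooth Jordan
curve. Then $T_w$ agrees a.e.\ with a continuous function. If this
function is positive at every point of $\T$, then $w$ is a
diffeomorphism of $\U$ onto $D$.
\end{proposition}

For $C^{1,\alpha}$ curves this is the main theorem of \cite{studia};
the Dini smooth case is in \cite{dini}. Kovalsky et al.\ \cite{kov}
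allowed finitely many corners. They require $F$ to be piecewise $C^1$
with non-vanishing one-sided derivatives, and the normal derivative of
$w$ to be continuous and to lie in an open cone at every point.
Proposition~\ref{AN} has also been carried over to $\sigma$-harmonic
\cite{sigma} and pluriharmonic \cite{kz} mappings which are $C^1$ up
to the boundary. All these results assume some regularity of $F$ and a
strict inequality at the boundary.

We remove both assumptions, together with the smoothness of $\gamma$,
and obtain a condition which is necessary as well as sufficient. The
\emph{tangent cone} of $\overline D$ at $p\in\gamma$ is
\[
\Tan(p)=\Bigl\{V\in\C:\ \liminf_{s\to0^+}
\frac{\dist(p+sV,\overline D)}{s}=0\Bigr\}.
\]

\begin{theorem}[The main result]\label{main}
Let $D$ be a Lipschitz Jordan domain and let $F$ be any weak
homeomorphism of $\T$ onto $\gamma=\partial D$. Then $w=P[F]$ is a
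diffeomorphism of $\U$ onto $D$ if and only if
\begin{equation}\label{cone}
-w_r(e^{it})\in\Tan(F(t))\qquad\text{for almost every }t .
\end{equation}
\end{theorem}

The mapping $F$ may be constant on arcs and may have a singular part.
In two cases the cone is almost everywhere a half-plane, and the
theorem takes the following form.

\begin{corollary}\label{cor}
Let $D$ and $F$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] If $\gamma$ is of class $C^1$, then $w$ is a diffeomorphism
of $\U$ onto $D$ if and only if $T_w\ge0$ a.e.\ on $\T$.
\item[(b)] If $F'\ne0$ a.e., then $w$ is a diffeomorphism of $\U$ onto
$D$ if and only if $J_w\ge0$ a.e.\ on $\T$.
\end{enumerate}
In particular, $J_w>0$ a.e.\ on $\T$ is always sufficient.
\end{corollary}

Part (a) contains the invertibility statement of
Proposition~\ref{Ka}. A bounded convex domain is Lipschitz, and
\eqref{cone} holds for it because $w(\U)\subset\overline D$. So
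Theorem~\ref{main} also contains the Rad\'o--Kneser--Choquet theorem
in its full generality. The proof is given in section~3.

The Lipschitz condition on $D$ cannot be replaced by any H\"older
condition (Proposition~\ref{cusp}). For rougher domains there is
still a pointwise criterion. We say that $w$ has a \emph{fold} at
$p\in\gamma$ in the direction $\omega\in\T$ if the half-plane
\[
\Pi(p,\omega)=\{q:\langle q-p,\omega\rangle\le0\}
\]
contains all points of $\C\setminus D$ near $p$, and contains
$w(\zeta)$ for all $\zeta\in\overline\U$ near $F^{-1}(p)$.

\begin{theorem}\label{jordan}
Let $F$ be a weak homeomorphism of $\T$ onto the boundary of an
arbitrary Jordan domain $D$. Then $w=P[F]$ is a diffeomorphism of $\U$
onto $D$ if and only if it has no fold. If it has a fold, then it has
folds in all directions of some open arc of $\T$.
\end{theorem}

This is proved in section~4. It may be compared with
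\cite[Theorem~1.7]{ale}, where $w$ is required to be a local
homeomorphism at every point of $\T$. It is a continuous counterpart
of the conditions at reflex vertices known for discrete harmonic
mappings \cite{ggt,kov}. Section~5 contains an application to
quasiconformal mappings.

Kalaj conjectured that, for a homeomorphism $F$, the condition
$J_w\ge0$ a.e.\ on $\T$ is equivalent to $w$ being a diffeomorphism of
$\U$ onto $D$. He stated this for Dini smooth curves in \cite{studia}
and for rectifiable curves in \cite{dini}. Corollary~\ref{cor}(b)
proves it when $D$ is Lipschitz and $F'\neq0$ a.e. In section~6 we
show that it is false if either of these two hypotheses is omitted.

\section{Preliminaries}

\subsection{Lipschitz Jordan curves}
All Jordan curves are positively oriented, and $\Arg$ denotes the
principal value of the argument.

\begin{definition}\label{weak}
A mapping $F:\T\to\gamma$ is a \emph{weak homeomorphism} if
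$F(t)=g(e^{if(t)})$, where $g:\T\to\gamma$ is an orientation
preserving homeomorphism and $f:\R\to\R$ is continuous and
nondecreasing, with $f(t+2\pi)=f(t)+2\pi$.
\end{definition}

The definition does not depend on the choice of $g$. Each set
$F^{-1}(p)$ is a point or a closed arc.

A Jordan domain $D$ is \emph{Lipschitz} if near each boundary point it
coincides, after a rotation, with a set $\{X+iY:Y>\ell(X)\}$, where
$\ell$ is a Lipschitz function. The graph of $\ell$ is then traversed
from left to right. H\"older domains are defined in the same way. We
call $\omega\in\T$ \emph{admissible} at $p\in\gamma$ if there are
$c>0$ and an open subarc of $\gamma$ containing $p$ on which
\begin{equation}\label{adm}
\langle q'-q,\omega\rangle\ge c|q'-q|
\qquad\text{whenever $q$ precedes $q'$.}
\end{equation}

\begin{lemma}\label{geom}
Let $D$ be a Lipschitz Jordan domain and let $F:\T\to\gamma$ be a weak
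homeomorphism.
\begin{enumerate}
\item[(a)] If $F'(t)$ exists and is not zero, then
$\Tan(F(t))=\{V:\langle V,iF'(t)\rangle\ge0\}$.
\item[(b)] If $1$ is admissible at $F(0)$, then there are $\rho>0$ and
$\delta\in(0,\pi/4]$ such that, for $|\alpha|\le\delta$, the function
$\langle F,e^{i\alpha}\rangle$ is nondecreasing on $[-\rho,\rho]$ and
$-ie^{i\alpha}\notin\Tan(F(t))$ for $|t|\le\rho$.
\item[(c)] There is a continuous $\xi:\gamma\to\T$ such that $\xi(p)$
is admissible at $p$ for every $p$, and $\xi\circ F$ has winding
number one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After a rotation we have $F=X+i\ell(X)$ near $t$, where $X$ is
continuous and nondecreasing. Since $\ell$ is Lipschitz, $X'(t)>0$.
Hence $\ell$ is differentiable at $X(t)$ and
$F'(t)=X'(t)(1+i\ell'(X(t)))$. The tangent cone is then the closed
half-plane above the tangent line.

(b) By \eqref{adm}, near $F(0)$ the curve is the graph of a function
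of $X$ with Lipschitz constant at most $1/c$. It is traversed from
left to right, so $D$ lies above it. Thus
$\Tan(p)\subset\{X+iY:Y\ge-|X|/c\}$ for $p$ near $F(0)$. Both
assertions follow if $\tan\delta<c$ and $\rho$ is small.

(c) Cover $\gamma$ by finitely many open arcs on which \eqref{adm}
holds, with vectors $\omega_j$, and take a subordinate partition of
unity $\chi_j$. For each $p$ the vector $\sum\chi_j(p)\omega_j$
satisfies \eqref{adm} on an arc around $p$. So it is not zero, and we
normalize it to get $\xi(p)$.

To find the winding number we use secants, as in Hopf's theorem on
turning tangents. Let $G:\overline\U\to\overline D$ be a homeomorphism
which is conformal in $\U$, and put
$S(\zeta)=G(e^{is}\zeta)-G(\zeta)$. By \eqref{adm}, the continuity of
$\xi$ and compactness, $\langle S,\xi\circ G\rangle>0$ on $\T$ when
$s>0$ is small. The only zero of $S$ in $\overline\U$ is a simple zero
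at the origin. Hence $S|_\T$, $\xi\circ G|_\T$ and $\xi\circ F$ all
have winding number one.
\end{proof}

\subsection{The Poisson integral and its boundary derivatives}
Let $F$ be a weak homeomorphism onto a Jordan curve $\gamma$, and
write $w=P[F]=h+\bar k$ with $h$ and $k$ analytic in $\U$. Since
$\gamma$ does not lie on a line, none of the functions
$\langle w,\omega\rangle$, $\omega\in\T$, is constant. The next lemma
is standard.

\begin{lemma}\label{degree}
If $J_w\neq0$ in $\U$, then $w$ is a sense preserving diffeomorphism
of $\U$ onto $D$.
\end{lemma}

\begin{proof}
Let $q\notin\gamma$. The number of preimages of $q$, multiplied by the
constant sign of $J_w$, is the winding number of $F$ about $q$. This
is $1$ for $q\in D$ and $0$ for $q\notin\overline D$. The set $w(\U)$
is open and misses the exterior of $\gamma$, so it misses $\gamma$ as
well.
\end{proof}

Suppose now that $\gamma$ is rectifiable, so that $F$ has bounded
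variation. We recall some classical facts \cite[Chapters 1--3]{hp}.
The function $\partial_tw(re^{it})$ is the Poisson--Stieltjes integral
of $dF$, and it has the nontangential limit $F'(t)$ a.e. The functions
$h'$ and $k'$ are Cauchy integrals of measures, so they belong to the
Hardy space $H^p$ for $p<1$. A function in $H^p$ has finite
nontangential limits a.e., and these are different from zero a.e.\
unless the function vanishes identically.

It is convenient to work in the upper half-plane. For $z=x+iy$, $y>0$,
put
\[
W(z)=w(e^{iz}),\qquad \Phi(z)=ie^{iz}h'(e^{iz}),\qquad
\Psi(z)=ie^{iz}k'(e^{iz}).
\]
Then $W_x=\Phi+\overline\Psi$ and $W_y=i(\Phi-\overline\Psi)$. For
a.e.\ real $x$ the boundary values satisfy $W_x(x)=F'(x)$,
$W_y(x)=-w_r(e^{ix})$ and
\begin{equation}\label{jac}
J_w(e^{ix})=|\Phi(x)|^2-|\Psi(x)|^2=\langle W_y(x),iF'(x)\rangle .
\end{equation}
As in the shear construction of Clunie and Sheil-Small \cite{css}, we
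consider the analytic functions
\begin{equation}\label{A}
A_\alpha=e^{-i\alpha}\Phi+e^{i\alpha}\Psi
=\langle W_x,e^{i\alpha}\rangle-i\langle W_y,e^{i\alpha}\rangle,
\qquad\alpha\in\R .
\end{equation}
None of them vanishes identically. Hence, for each $\alpha$, we have
$A_\alpha(x)\ne0$ for a.e.\ $x$. A direct computation, valid for any
complex numbers $\Phi$ and $\Psi$, gives
\begin{align}
\im(A_\alpha\overline{A_\beta})
&=\sin(\beta-\alpha)\,(|\Phi|^2-|\Psi|^2),\label{id1}\\
2\sin(\beta-\alpha)\,\Phi
&=e^{i(\beta-\pi/2)}A_\alpha+e^{i(\alpha+\pi/2)}A_\beta .\label{id2}
\end{align}

Let $\Delta_\rho=\{z:|z|<\rho,\ y>0\}$. If $\theta$ is bounded and
harmonic in $\Delta_\rho$, with nontangential limits $\theta(x)$, then
its Poisson representation shows that
\begin{equation}\label{bdd}
\theta(x)\le M\ \text{ a.e.\ on }(-\rho,\rho)
\quad\Longrightarrow\quad\limsup_{z\to0}\theta(z)\le M .
\end{equation}
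Here and below $z\to0$ means unrestricted approach in the upper
half-plane.

\subsection{A local factorization}
Let $\mathcal N$ be the class of analytic functions $A$ which in some
$\Delta_\rho$ have the form
\begin{equation}\label{rep}
iA(z)=\int_\R\frac{d\mu(t)}{t-z}+E(z),\qquad
E(z)=\sum_{j\ge0}e_jz^j .
\end{equation}
Here $\mu$ is a finite nonnegative measure with compact support, and
the power series converges and has real coefficients.

\begin{lemma}\label{inN}
If $\langle F,e^{i\alpha}\rangle$ is nondecreasing on $[-\rho,\rho]$,
then $A_\alpha\in\mathcal N$.
\end{lemma}

\begin{proof}
Put $u=\langle W,e^{i\alpha}\rangle$, so that $iA_\alpha=u_y+iu_x$.
Let $u^*$ be the half-plane Poisson integral of the continuous
function which equals $u$ on $[-\rho,\rho]$ and is constant on each of
the two remaining rays. The analytic functions $u^*_y+iu^*_x$ and
$\pi^{-1}\int_{-\rho}^{\rho}(t-z)^{-1}du(t)$ have the same imaginary
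part, so they differ by a real constant. The function $v=u-u^*$
vanishes on $(-\rho,\rho)$ and extends harmonically to $|z|<\rho$ by
reflection. Thus $v_y+iv_x$ is analytic in this disk and real on its
real diameter.
\end{proof}

The real part of a function in $\mathcal N$ need not be positive near
the origin, as the example $iA(z)=z^2$ shows. The next lemma says that
even powers of $z$ are essentially the only obstruction. It is a local
version of the factorization of generalized Nevanlinna functions
\cite{dlls}, and we prove it directly.

\begin{lemma}\label{factor}
Let $A\in\mathcal N$, $A\not\equiv0$. Then there are an integer
$n\ge0$ and a real number $\lambda$ such that
$\re[(1+\lambda z)z^{-2n}A(z)]>0$ in some $\Delta_\rho$.
\end{lemma}

\begin{proof}
Put $c_j=e_j+\int t^{-j-1}d\mu(t)$ whenever this makes sense. The
number $c_1\in(-\infty,+\infty]$ is always defined, with
$c_1=+\infty$ if $\mu$ has an atom at $0$. If $c_1$ is finite, then so
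is $c_0$. For real $\lambda$, \eqref{rep} gives
\[
\frac{\re[(1+\lambda z)A(z)]}{y}
=\int\frac{1+\lambda t}{|t-z|^2}\,d\mu(t)
+\frac{\im[(1+\lambda z)E(z)]}{y}.
\]
As $z\to0$, the last term tends to $e_1+\lambda e_0$. In the integral
we use Fatou's lemma near $t=0$ and uniform convergence elsewhere. The
lower limit of the left side is therefore at least $c_1$ if
$\lambda=0$, and at least $c_1+\lambda c_0$ if $c_1$ is finite. So the
assertion holds with $n=0$ unless
\begin{equation}\label{exc}
c_1\le0\quad\text{and}\quad c_0=0 .
\end{equation}
Assume \eqref{exc}. The identity
$\frac1{t-z}=\frac1t+\frac z{t^2}+\frac{z^2}{t^2(t-z)}$ yields
\[
\frac{iA(z)}{z^2}=\int\frac{d\mu_1(t)}{t-z}+\sum_{j\ge0}e_{j+2}z^j,
\qquad \mu_1=t^{-2}\mu+|c_1|\delta_0 ,
\]
where $\delta_0$ is the unit mass at $0$. Hence
$z^{-2}A\in\mathcal N$, and we repeat the argument with this function.

It remains to show that the process stops. If it does not, then
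\eqref{exc} holds at every step, so none of the successive measures
has an atom at $0$. The $m$-th measure is then $t^{-2m}\mu$, and all
the $c_j$ vanish. In particular $\int t^{-2m}d\mu=-e_{2m-1}\le C^m$
for some $C$ and all $m\ge1$, which forces $\mu$ to vanish in a
neighborhood of $0$. But then $iA(z)=\sum c_jz^j=0$ near $0$, a
contradiction.
\end{proof}

\section{The proof of the main theorem}

We will show that $h'$ has no zeros and that $|k'/h'|<1$ in $\U$. As
in \cite{ale}, the zeros are counted by a winding number. The
difficulty is that boundary values known only almost everywhere do not
determine a winding number. We therefore express \eqref{cone} as an
inequality between the arguments of two functions $A_\alpha$ and
$A_\beta$. By Lemma~\ref{factor} these arguments are locally the
boundary values of bounded harmonic functions, and so the inequality
passes to the interior with a small error. The first lemma converts
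such an inequality into information about $\Phi$ and $\Psi$.

\begin{lemma}\label{alg}
Let $0<\sigma=\beta-\alpha\le\pi/2$ and $0\le\eps\le\sigma/4$. Let
$\varphi,\psi\in\C$ satisfy
\[
e^{-i\alpha}\varphi+e^{i\alpha}\psi=R\,e^{ia},\qquad
e^{-i\beta}\varphi+e^{i\beta}\psi=S\,e^{ib},
\]
where $R,S>0$, $|a|,|b|\le(\pi+\eps)/2$ and $a-b\ge-\eps$. Then
$\varphi\ne0$, some value of $\arg\varphi$ lies in
$[\beta-\pi-\eps,\,\alpha+\pi+\eps]$, and
\[
|\psi|^2\le\Bigl(1+\frac{\eps}{\sin^2(\sigma/4)}\Bigr)|\varphi|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{id2}, $2\varphi\sin\sigma=R\,e^{i\theta_1}+S\,e^{i\theta_2}$,
where $\theta_1=a+\beta-\pi/2$ and $\theta_2=b+\alpha+\pi/2$. Both
$\theta_1$ and $\theta_2$ lie in the stated interval. Since
$-\eps\le a-b\le\pi+\eps$, we have
\[
\theta_2-\theta_1=\pi-\sigma-(a-b)\in[-\sigma-\eps,\ \pi-\sigma+\eps],
\]
and so $|\theta_2-\theta_1|\le\pi-\sigma/2$. Hence $\varphi\neq0$, and
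$\varphi$ has an argument between $\theta_1$ and $\theta_2$. Moreover
\[
4|\varphi|^2\sin^2\sigma
=(R-S)^2+4RS\cos^2\frac{\theta_2-\theta_1}2\ge4RS\sin^2\frac\sigma4 .
\]
On the other hand, \eqref{id1} gives
$(|\psi|^2-|\varphi|^2)\sin\sigma=-RS\sin(a-b)\le\eps RS$. These two
estimates imply the last assertion.
\end{proof}

\begin{lemma}\label{local}
Let $D$ and $F$ be as in Theorem~\ref{main}, assume \eqref{cone}, and
let $\xi$ be given by Lemma~\ref{geom}(c). For every $x_0\in\R$ there
are an integer $n\ge0$ and numbers $\rho,\eta>0$ such that, for all
$z=x+iy\in x_0+\Delta_\rho$,
\begin{equation}\label{sector}
\Phi(z)\neq0\quad\text{and}\quad
\Bigl|\Arg\frac{\Phi(z)}{(z-x_0)^{2n}\,\xi(F(x))}\Bigr|\le\pi-\eta .
\end{equation}
Furthermore
\begin{equation}\label{dil}
\limsup_{z\to x_0}|\Psi(z)/\Phi(z)|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
A rotation of the target multiplies $\Phi$ and $\xi$ by the same
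constant and preserves $|\Psi|$. So we may assume that $x_0=0$ and
$\xi(F(0))=1$. Take $\delta$ and $\rho$ from Lemma~\ref{geom}(b). The
number $\rho$ will be decreased as needed.

\emph{Step 1.} We claim that if $-\delta\le\alpha<\beta\le\delta$,
then
\begin{equation}\label{order}
-\frac\pi2\le\Arg A_\beta(x)\le\Arg A_\alpha(x)\le\frac\pi2
\qquad\text{for a.e. }x\in(-\rho,\rho).
\end{equation}
For a.e.\ such $x$ the numbers $A_\alpha(x)$ and $A_\beta(x)$ are not
zero. Their real parts $\langle F'(x),e^{i\alpha}\rangle$ and
$\langle F'(x),e^{i\beta}\rangle$ are nonnegative, so their principal
arguments $a$ and $b$ lie in $[-\pi/2,\pi/2]$. By \eqref{cone},
\eqref{jac} and Lemma~\ref{geom}(a) we have $J_w(e^{ix})\ge0$ a.e.
Hence $\sin(a-b)\ge0$ by \eqref{id1}. Thus either $a\ge b$, or
$a=-\pi/2$ and $b=\pi/2$. In the latter case \eqref{A} gives
\[
\langle W_y(x),e^{i\alpha}\rangle>0>\langle W_y(x),e^{i\beta}\rangle .
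\]
This means that $W_y(x)$ is a positive multiple of $-ie^{i\tau}$ for
some $\tau\in(\alpha,\beta)$. By Lemma~\ref{geom}(b) and \eqref{cone},
this happens only on a null set. The claim is proved.

Taking $\alpha=-\delta$, $\beta=\delta$ and $\eps=0$ in
Lemma~\ref{alg}, we obtain
\begin{equation}\label{argbd}
\Phi(x)\ne0\quad\text{and}\quad|\Arg\Phi(x)|\le\pi-\delta
\qquad\text{for a.e. }x\in(-\rho,\rho).
\end{equation}

\emph{Step 2.} Lemmas~\ref{inN} and~\ref{factor} provide an integer
$n$ for each function $A_\alpha$ with $|\alpha|<\delta$. There are
uncountably many $\alpha$, so we can fix $-\delta<\alpha<\beta<\delta$
with the same $n$. Put $\sigma=\beta-\alpha$ and
\[
a(z)=\Arg\bigl(z^{-2n}A_\alpha(z)\bigr),\qquad
b(z)=\Arg\bigl(z^{-2n}A_\beta(z)\bigr).
\]
By Lemma~\ref{factor} these functions are defined and harmonic in a
small half-disk, and $|a(z)|,|b(z)|\le\pi/2+O(|z|)$. Since $x^{2n}>0$
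for $x\neq0$, their boundary values are $\Arg A_\alpha(x)$ and
$\Arg A_\beta(x)$ a.e. From \eqref{order} and \eqref{bdd} we get
$\limsup_{z\to0}(b-a)\le0$.

Consequently, for each $\eps\in(0,\sigma/4]$, Lemma~\ref{alg} applies
to $\varphi=z^{-2n}\Phi(z)$ and $\psi=z^{-2n}\Psi(z)$ for all $z$
close enough to $0$. This shows that $\Phi\ne0$ near $0$, and it
proves \eqref{dil}.

\emph{Step 3.} Take $\eps=\sigma/4$ in Step 2. In a small half-disk,
$z^{-2n}\Phi(z)$ has an argument $\theta(z)$ in the interval
\[
[\beta-\pi-\sigma/4,\ \alpha+\pi+\sigma/4]\subset(-\pi-\delta,\pi+\delta).
\]
The closed interval has length less than $2\pi$. So $\theta$ is a
continuous branch of the argument, and hence a bounded harmonic
function. For a.e.\ $x$ near $0$ we have
$\theta(x)\equiv\Arg\Phi(x)\pmod{2\pi}$, and by \eqref{argbd} these
two numbers differ by less than $2\pi$. Thus they are equal, and
$|\theta(x)|\le\pi-\delta$ a.e. Now \eqref{bdd} gives
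$\limsup_{z\to0}|\theta(z)|\le\pi-\delta$. Since $\xi(F(x))\to1$ as
$x\to0$, \eqref{sector} follows with $\eta=\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the radial limit $w_r(e^{it})$ exists, then
\[
w((1-s)e^{it})=F(t)-s\,w_r(e^{it})+o(s)\qquad(s\to0^+).
\]
So $w(\U)\subset D$ implies \eqref{cone}.

Conversely, assume \eqref{cone}. By Lemma~\ref{local} and compactness
there are points $t_0<t_1<\dots<t_m=t_0+2\pi$, points $x_j$, integers
$n_j\ge0$ and numbers $\rho_j,\eta>0$ with the following properties.
For $1\le j\le m$ we have $[t_{j-1},t_j]\subset(x_j-\rho_j,x_j+\rho_j)$,
and in $x_j+\Delta_{\rho_j}$ the function $\Phi$ has no zeros and
\[
\theta_j(z):=\Arg\frac{\Phi(z)}{(z-x_j)^{2n_j}\,\xi(F(x))}
\in[-\pi+\eta,\pi-\eta].
\]
After a small common shift of the $t_j$ we may assume that
$x_j\notin\{t_{j-1},t_j\}$ for every $j$. Put
$\theta_{m+1}(z)=\theta_1(z-2\pi)$.

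Let $y>0$ be small, and let $N(y)$ be the number of zeros of $h'$ in
$|\zeta|<e^{-y}$. As $x$ runs over $[t_0,t_m]$, the argument of
$\Phi(x+iy)$ increases by $2\pi(1+N(y))$, and that of $\xi(F(x))$
increases by $2\pi$. Since $\arg(x+iy-x_j)$ is a decreasing function
of $x$, the increment of the argument of $\Phi(x+iy)/\xi(F(x))$ over
$[t_{j-1},t_j]$ is at most $\theta_j(t_j+iy)-\theta_j(t_{j-1}+iy)$.
Summing over $j$, we find
\[
2\pi N(y)\le\sum_{j=1}^m
\bigl[\theta_j(t_j+iy)-\theta_{j+1}(t_j+iy)\bigr].
\]
As $y\to0$, the factor $(z-x_j)^{2n_j}$ has a positive limit at both
$z=t_{j-1}+iy$ and $z=t_j+iy$. Hence each bracket tends to $0$ modulo
$2\pi$. Its modulus is at most $2\pi-2\eta$, so it tends to $0$. It
follows that $N(y)=0$ for all small $y$, that is, $h'\neq0$ in $\U$.

The function $k'/h'$ is therefore analytic in $\U$. By \eqref{dil} and
the maximum principle, $|k'/h'|\le1$. It is not a constant of modulus
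one, because no $A_\alpha$ vanishes identically. Thus $|k'|<|h'|$ in
$\U$, and Lemma~\ref{degree} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For a $C^1$ curve, $\Tan(p)=\{V:\langle V,\nu(p)\rangle\le0\}$, which
gives (a). Part (b) follows from \eqref{jac} and Lemma~\ref{geom}(a).
Finally, by \eqref{jac}, $J_w>0$ a.e.\ implies $F'\ne0$ a.e.
\end{proof}

\section{Arbitrary Jordan curves}

To prove Theorem~\ref{jordan} we extend $w$ by a parameterization of
the exterior of $\gamma$, and apply Kneser's level set argument
\cite{knes} in the whole plane.

\begin{proof}[Proof of Theorem~\ref{jordan}]
Suppose that $w(\U)=D$ and that $w$ has a fold at $p$ in the direction
$\omega$. For small $s>0$ the point $p+s\omega$ lies outside
$\Pi(p,\omega)$, and hence in $D$. As $s\to0$, its preimages
accumulate only on $F^{-1}(p)$. This contradicts the definition of a
fold.

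Suppose now that $w$ is not a diffeomorphism of $\U$ onto $D$. We will
find folds in an open arc of directions. By Lemma~\ref{degree} there
are $\zeta_0\in\U$ and $\omega_0\in\T$ such that $\zeta_0$ is a
critical point of $\langle w,\omega_0\rangle$. We may assume that
$w(\zeta_0)=0$.

Let $G:\C\setminus\U\to\C\setminus D$ be a homeomorphism which is
conformal in $|\zeta|>1$, and write $F(t)=G(e^{if(t)})$ with $f$ as in
Definition~\ref{weak}. Extend $w$ to $\C$ by setting $w=G$ for
$|\zeta|\ge2$ and
\[
w(re^{it})=G\bigl(re^{i[(2-r)f(t)+(r-1)t]}\bigr),\qquad1\le r\le2 .
\]
The extension is continuous and tends to $\infty$ at $\infty$. It maps
$\{|\zeta|>1\}$ homeomorphically onto $\C\setminus\overline D$. Put
$u=\langle w,\omega_0\rangle$ in $\C$.

We claim that $\{u>0\}$ or $\{u<0\}$ has a bounded component. For
large $R$ the set $\{|w|>R\}$ has bounded complement, and $w$ maps it
homeomorphically onto $\{|q|>R\}$. Hence each of the two sets has
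exactly one unbounded component. If the claim is false, both are
connected. In a conformal coordinate $s$ centered at $\zeta_0$ we have
$u=\re s^m$ with $m\ge2$. Join the bisectors of two different sectors
where $u>0$ by an arc in $\{u>0\}$ which meets these bisectors only at
its endpoints. This produces a Jordan curve in
$\{u>0\}\cup\{\zeta_0\}$. It has sectors where $u<0$ on both of its
sides, so $\{u<0\}$ is not connected. The claim follows.

Replacing $\omega_0$ by $-\omega_0$ if necessary, we obtain a bounded
domain $\Omega$ with $u>0$ in $\Omega$ and $u=0$ on $\partial\Omega$.
For all $\omega\in\T$ near $\omega_0$,
\[
M:=\max_{\overline\Omega}\,\langle w,\omega\rangle
>\max_{\partial\Omega}\,\langle w,\omega\rangle .
\]
Let $M$ be attained at $\zeta_1\in\Omega$. The maximum principle
excludes $|\zeta_1|<1$, and the openness of $w$ in $|\zeta|>1$
excludes $|\zeta_1|>1$. Thus $\zeta_1\in\T$. Put $p=F(\zeta_1)$, so
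that $w(\Omega)\subset\Pi(p,\omega)$.

On the connected set $F^{-1}(p)$ we have $\langle w,\omega\rangle=M$.
So this set misses $\partial\Omega$ and is contained in $\Omega$.
Moreover, $w:\C\setminus\U\to\C\setminus D$ is a proper surjection
whose fiber over $p$ is $F^{-1}(p)$. Hence $w(\Omega)$ contains all
points of $\C\setminus D$ near $p$. Therefore $w$ has a fold at $p$ in
the direction $\omega$.
\end{proof}

For $C^2$ curves it follows that $T_w$ need only be tested on a dense
subset of the concave part. In \cite[Theorem~5.2]{ale} strict
positivity is required on the whole part of $\gamma$ which is interior
to the convex hull of $D$.

\begin{corollary}\label{C2}
Let $F$ be a weak homeomorphism onto a $C^2$ Jordan curve $\gamma$,
and let $\gamma_-$ be the set where the curvature of $\gamma$ is
negative. Then $w$ is a diffeomorphism of $\U$ onto $D$ if and only if
$T_w$ exists and is nonnegative on a dense subset of
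$F^{-1}(\gamma_-)$.
\end{corollary}

\begin{proof}
Necessity follows from Corollary~\ref{cor}(a). Suppose that $w$ is not
a diffeomorphism onto $D$. By Theorem~\ref{jordan} and Sard's theorem,
it has a fold at some $p$ in a direction $\omega$ which is a regular
value of the $C^1$ mapping $-\nu:\gamma\to\T$. Near $p$ the exterior
of $\gamma$ lies in $\Pi(p,\omega)$. Hence $\omega=-\nu(p)$, and the
curvature at $p$ is not positive. It is not zero by the choice of
$\omega$, so $p\in\gamma_-$.

Let $F(t_0)=p$ and put $L(t,s)=\langle F(t)-F(s),\nu(F(t))\rangle$.
This function is continuous, and $L(t,s)\le0$ for $t$ and $s$ near
$t_0$. The kernel $r|e^{is}-re^{it}|^{-2}$ increases with $r\in(0,1)$.
By the Poisson formula and monotone convergence, for $t$ near $t_0$,
\[
\tau(t):=\lim_{r\to1^-}
\frac{\langle F(t)-w(re^{it}),\nu(F(t))\rangle}{1-r}
=\frac1\pi\int_{t_0-\pi}^{t_0+\pi}\frac{L(t,s)}{|e^{is}-e^{it}|^2}\,ds
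\in[-\infty,\infty).
\]
Fatou's lemma shows that $\tau$ is upper semicontinuous at $t_0$. The
nonconstant harmonic function $\langle w-p,\nu(p)\rangle$ is
nonnegative near $e^{it_0}$ and vanishes at that point, so
$\tau(t_0)<0$ by Hopf's lemma. Thus $\tau<0$ near $t_0$. Since
$T_w(e^{it})=\tau(t)$ wherever the left side exists, the stated
condition fails.
\end{proof}

\section{Quasiconformal harmonic mappings}

Let $K\ge1$ and $\kappa=(K-1)/(K+1)$. An injective harmonic mapping
$w=h+\bar k$ is $K$-quasiconformal if $|k'|\le\kappa|h'|$ in $\U$.
Kalaj \cite[Theorem~4.1]{studia} characterized the boundary values of
quasiconformal harmonic mappings onto $C^2$ domains, with an
asymptotically sharp bound for $K$. Theorem~\ref{main} gives a
characterization for Lipschitz domains, with the exact constant. We
write $\Lambda F(t)=w_r(e^{it})$. This is the Hilbert transform of the
measure $dF$, so the condition below involves only the boundary data.

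\begin{theorem}\label{qc}
Let $F$ be a weak homeomorphism of $\T$ onto the boundary of a
Lipschitz Jordan domain $D$. Then $P[F]$ is a $K$-quasiconformal
mapping of $\U$ onto $D$ if and only if
\begin{equation}\label{qcc}
|F'|^2+|\Lambda F|^2\le\Bigl(K+\frac1K\Bigr)
\im\bigl(F'\,\overline{\Lambda F}\bigr)\qquad\text{a.e.\ on }\T .
\end{equation}
\end{theorem}

\begin{proof}
Almost everywhere on $\T$ we have
\[
|F'|^2+|\Lambda F|^2=2(|h'|^2+|k'|^2),\qquad
\im(F'\,\overline{\Lambda F})=|h'|^2-|k'|^2 .
\]
Since $K+1/K=2(1+\kappa^2)/(1-\kappa^2)$, condition \eqref{qcc} says
that $|k'|\le\kappa|h'|$ a.e.\ on $\T$. It is therefore necessary.

Assume that it holds. Then $h'\not\equiv0$, for otherwise $w$ would be
constant. So $J_w\ge(1-\kappa^2)|h'|^2>0$ a.e.\ on $\T$. By
Corollary~\ref{cor} and Lemma~\ref{degree}, $w$ is a sense preserving
diffeomorphism of $\U$ onto $D$. Thus $k'/h'$ is a bounded analytic
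function. Its boundary values have modulus at most $\kappa$ a.e., and
so $|k'/h'|\le\kappa$ in $\U$.
\end{proof}

\section{Kalaj's conjecture and the sharpness of the main theorem}

For a homeomorphism $F$, the condition $J_w\ge0$ a.e.\ on $\T$
characterizes diffeomorphisms of $\U$ onto $D$ when $D$ is Lipschitz
and $F'\neq0$ a.e. It also does so when $\gamma\in C^2$ and $F$ is
absolutely continuous. Indeed, $\{F'\neq0\}$ then has positive measure
in every arc, and Corollary~\ref{C2} applies. In the generality of
\cite{studia}, however, the conjecture fails for every non-convex
curve. To see this we combine singular functions with a familiar way
of proving Choquet's result, namely concentrating $F$ near two points.

\begin{proposition}\label{sing}
Let $D$ be a non-convex Jordan domain with rectifiable boundary
$\gamma$. There is an orientation preserving homeomorphism
$F:\T\to\gamma$ such that $J_w=0$ a.e.\ on $\T$ and
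$w(0)\notin\overline D$.
\end{proposition}

\begin{proof}
Since $\overline D$ is not convex, there are $p,q\in\gamma$ and
$\lambda\in(0,1)$ with $\lambda p+(1-\lambda)q\notin\overline D$. Let
$g:[0,l]\to\gamma$ be the arc length parameterization with $g(0)=p$,
and let $g(s_0)=q$. By gluing affine copies of a strictly increasing
continuous singular function, we obtain increasing homeomorphisms
$f_j:[0,2\pi]\to[0,l]$ such that $f_j'=0$ a.e., $f_j\to0$ on
$(0,2\pi\lambda)$ and $f_j\to s_0$ on $(2\pi\lambda,2\pi)$. Put
$F_j=g\circ f_j$. Then $F_j'=0$ a.e., so the boundary Jacobian
vanishes a.e.\ by \eqref{jac}. Also
$P[F_j](0)\to\lambda p+(1-\lambda)q$. Take $F=F_j$ with $j$ large.
\end{proof}

The second example has smooth data and a single inward cusp. It shows
that Theorem~\ref{main} and Corollary~\ref{cor}(b) are sharp in the
H\"older scale, and that the conjecture of \cite{dini} fails even if
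$J_w>0$ a.e.

\begin{proposition}\label{cusp}
For every $\alpha\in(0,1)$ there are a Jordan domain $D$ of H\"older
class $C^{0,\alpha}$, whose boundary is rectifiable and smooth except
at one point, and an orientation preserving homeomorphism
$F:\T\to\partial D$ of class $C^\infty$, with the following
properties. At every point of $\T\setminus\{1\}$ we have $J_w>0$, so
that \eqref{cone} holds, but $w=P[F]$ is not injective in $\U$.
\end{proposition}

\begin{proof}
We begin with the harmonic polynomial
\[
w_0=u+iv,\qquad u=\re(\zeta-\zeta^2),\qquad v=\im(2\zeta-\zeta^2),
\]
and denote its boundary function by $F_0(t)=u(t)+iv(t)$, $|t|\le\pi$.
We have $F_0(-t)=\overline{F_0(t)}$ and $v(t)=2\sin t\,(1-\cos t)>0$
on $(0,\pi)$. With $c=\cos t$,
\[
u(t)=\tfrac98-2(c-\tfrac14)^2,\qquad v(t)^2=4(1-c)^3(1+c).
\]
Two different points of $[0,\pi]$ with the same value of $u$
correspond to $c=\frac14\pm d$, where $0<d\le\frac34$. Their values of
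$v$ differ, because
\[
\Bigl(\frac{3-4d}{3+4d}\Bigr)^3\le\frac{3-4d}{3+4d}<\frac{5-4d}{5+4d}.
\]
So $F_0$ is injective on $\T$. It runs from $F_0(0)=0$ to
$F_0(\pi)=-2$ through the upper half-plane, and hence is positively
oriented. On $\T$,
\[
u_rv'-v_ru'=J_{w_0}=\re[(1-2\zeta)(2-2\bar\zeta)]=6(1-\cos t),
\]
whereas $w_0(x)=x-x^2$ is not injective on $(-1,1)$. As $t\to0$,
\begin{equation}\label{taylor}
\begin{aligned}
u&=\tfrac32t^2+O(t^4),&\qquad v&=t^3+O(t^5),\\
u_r&=-1+O(t^2),& v_r&=-2t+O(t^3).
\end{aligned}
\end{equation}
This already proves the proposition for $\alpha\le2/3$.

For larger $\alpha$ we change the shape of the cusp. Fix an even
integer $m>0$ with $(m+2)/(m+3)\ge\alpha$. Let $\chi\in C^\infty(\R)$
be even and nondecreasing on $[0,\infty)$, with $\chi(s)=s^m$ near $0$
and $\chi(s)=1$ for $|s|\ge1$. For small $\eps>0$ put
\[
F(t)=\chi(t/\eps)F_0(t)\quad(|t|\le\pi),\qquad
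w=P[F]=\tilde u+i\tilde v .
\]
The function $\arctan(v/u)=2t/3+O(t^3)$ is analytic at $0$. So there
is $t_1>0$, independent of $\eps$, such that $\Arg F=\Arg F_0$ is
injective on $0<|t|\le t_1$. For $|t|\ge t_1$ the modulus of $F_0$ is
bounded below, while $F=O(\eps^2)$ for $|t|\le\eps$ and $F=F_0$
elsewhere. Hence $F$ is injective on $\T$ for small $\eps$, and it is
positively oriented for the same reason as $F_0$.

On $\T$ the functions $\tilde u-u$ and $\tilde v-v$ are supported in
$|t|\le\eps$, and their $j$-th derivatives are $O(\eps^{2-j})$ and
$O(\eps^{3-j})$ respectively. Thus $(\tilde u-u)'$ and
$(\tilde v-v)''$ have $C^{0,1/2}$ norms $O(\sqrt\eps)$. The radial
derivative of a Poisson integral is the Hilbert transform of the
tangential derivative, and the Hilbert transform is bounded on
$C^{0,1/2}(\T)$ by Privalov's theorem \cite[Chapter~III]{zy}. Since
$\tilde v_r-v_r$ is odd in $t$, we conclude that
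\[
\tilde u_r-u_r=O(\sqrt\eps),\qquad
\tilde v_r-v_r=O(\sqrt\eps\,|t|)\qquad(|t|\le\pi).
\]
Using \eqref{taylor}, together with $u'=O(|t|)$ and $v'=O(t^2)$, we
get
\[
\begin{split}
J_w(e^{it})&=\chi(t/\eps)\,(\tilde u_rv'-\tilde v_ru')
+\eps^{-1}\chi'(t/\eps)\,(\tilde u_rv-\tilde v_ru)\\
&=\chi(t/\eps)\bigl[6(1-\cos t)+O(\sqrt\eps\,t^2)\bigr]
+\eps^{-1}\chi'(t/\eps)\,t^3\bigl[2+O(\sqrt\eps)\bigr].
\end{split}
\]
For small $\eps$ and $0<|t|\le\pi$ the first term is positive and the
second is nonnegative. In particular $F'(t)\neq0$ for $t\ne0$, so the
curve $F(\T)$ is smooth away from the origin. Near $t=0$ we have
$F(t)=t^{m+2}a(t)+it^{m+3}b(t)$, with $a$ and $b$ analytic and
positive. So near the origin the curve is the graph, over the
imaginary axis, of a H\"older function of exponent $(m+2)/(m+3)$.

Finally, $w$ is real on $[-1,1]$ by symmetry, and it differs there
from $x-x^2$ by $O(\eps^2)$. For small $\eps$ it is not monotone on
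$(-1,1)$, and therefore not injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ale} G. Alessandrini and V. Nesi, \emph{Invertible harmonic
mappings, beyond Kneser}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{8} (2009), 451--468.

\bibitem{sigma} G. Alessandrini and V. Nesi, \emph{Globally
diffeomorphic $\sigma$-harmonic mappings}, Ann. Mat. Pura Appl.
\textbf{200} (2021), 1625--1635.

\bibitem{cho} G. Choquet, \emph{Sur un type de transformation
analytique g\'en\'eralisant la repr\'esentation conforme et d\'efinie
au moyen de fonctions harmoniques}, Bull. Sci. Math. (2) \textbf{69}
(1945), 156--165.

\bibitem{css} J. Clunie and T. Sheil-Small, \emph{Harmonic univalent
functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984),
3--25.

\bibitem{dlls} A. Dijksma, H. Langer, A. Luger and Yu. Shondin,
\emph{A factorization result for generalized Nevanlinna functions of
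the class $N_\kappa$}, Integral Equations Operator Theory \textbf{36}
(2000), 121--125.

\bibitem{hp} P. Duren, \emph{Theory of $H^p$ spaces}, Academic Press,
New York, 1970.

\bibitem{dure} P. Duren, \emph{Harmonic mappings in the plane},
Cambridge University Press, Cambridge, 2004.

\bibitem{ggt} S. J. Gortler, C. Gotsman and D. Thurston,
\emph{Discrete one-forms on meshes and applications to 3D mesh
parameterization}, Comput. Aided Geom. Design \textbf{23} (2006),
83--112.

\bibitem{studia} D. Kalaj, \emph{Invertible harmonic mappings beyond
the Kneser theorem and quasiconformal harmonic mappings}, Studia Math.
\textbf{207} (2011), 117--136.

\bibitem{dini} D. Kalaj, \emph{Invertible harmonic mappings of unit
disk onto Dini smooth Jordan domains}, arXiv:1503.01605.

\bibitem{kz} D. Kalaj and D. Zhong, \emph{Local and global
invertibility of pluriharmonic mappings}, arXiv:2608.11948.

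\bibitem{knes} H. Kneser, \emph{L\"osung der Aufgabe 41}, Jahresber.
Deutsch. Math.-Verein. \textbf{35} (1926), 123--124.

\bibitem{kov} S. Z. Kovalsky, N. Aigerman, I. Daubechies, M. Kazhdan,
J. Lu and S. Steinerberger, \emph{Non-convex planar harmonic maps},
arXiv:2001.01322.

\bibitem{zy} A. Zygmund, \emph{Trigonometric series}, Vol.~I, 2nd ed.,
Cambridge University Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
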